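# The large-delay stability criterion for periodic orbits, by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sieber, Wolfrum, Lichtner and Yanchuk proved that two delay-independent spectra decide the stability of a periodic orbit of a delay equation with large delay. We give a short proof that needs no asymptotic expansion of Floquet exponents. Stability and both kinds of instability follow from the maximum principle, applied to one explicit integral operator. The weak instability condition needs a proviso, without which it is false. With the proviso, we show that the instability criterion is necessary as well as sufficient. We also show that the stability conditions give stability for every delay $N+\tau$ with $N\ge1$, not only for large $N$.

## 1. The theorem

### Setting

Let $f$ be smooth, let $\tau\in[0,1)$, and let $x_*:\mathbb R\to\mathbb R^n$ be a nonconstant $1$-periodic solution of $\dot x(t)=f(x(t),x(t-\tau))$. It remains a solution when the delay is replaced by $N+\tau$, for $N=1,2,\dots$. The linearization is then
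$$\dot x(t)=A(t)x(t)+B(t)x(t-N-\tau), \tag{1}$$
where $A$ and $B$ are continuous, $1$-periodic and independent of $N$.

Let $M_N$ be the time-one map of (1) on $C([-N-\tau,0];\mathbb C^n)$. A power of $M_N$ is compact, so its nonzero spectrum consists of isolated eigenvalues, the *multipliers*. The solution $p=\dot x_*$ gives the multiplier $1$.

We call $M_N$ *stable* if $1$ is algebraically simple and all other multipliers have modulus less than $1$. We call it *unstable* if some multiplier has modulus greater than $1$. By the principle of linearized stability [5, Ch. 10], $x_*$ is then exponentially orbitally stable or exponentially unstable, respectively. As in [9], this textbook fact is the only link to the nonlinear equation.

Consider the periodic problem
$$\dot y(t)=(A(t)-\mu)y(t)+c\,B(t)y(t-\tau),\qquad y(t+1)=y(t)\in\mathbb C^n. \tag{2}$$

- The *instantaneous spectrum* $\Sigma_A$ is the set of $\mu\in\mathbb C$ for which (2) has a nonzero solution with $c=0$.
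- The *asymptotic continuous spectrum* $\mathcal A_c$ is the set of $\gamma+i\omega$, with $\gamma\in\mathbb R$ and $\omega\in[-\pi,\pi)$, for which (2) has a nonzero solution with $\mu=i\omega$ and $c=e^{-\gamma-i\varphi}$, for some *phase* $\varphi\in\mathbb R/2\pi\mathbb Z$.

**Theorem 1** ([9, Theorem 6]). *The map $M_N$ is stable for all large $N$ if the following three conditions hold.*

- **(S1)** *Every element of $\Sigma_A$ has negative real part.*
- **(S2)** *The multiplier $1$ is algebraically simple for all large $N$.*
- **(S3)** *Except for the point $0$ with phase $0$, the set $\mathcal A_c$ lies in the open left half-plane.*

*The map $M_N$ is unstable for all large $N$ if one of the following conditions holds.*

- **(U1)** *Some element of $\Sigma_A$ has positive real part.*
- **(U2)** *The set $\mathcal A_c$ contains a point $\gamma+i\omega$ with $\gamma>0$, but not the whole line $\mathbb R+i\omega$.*

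**On (S2).** In [9] this condition is given both in the form above and as $\partial_2h(0,1)\ne0$, for a certain determinant $h$. Section 3 derives (S2) from the latter form, using only the definition of $h$. Thus both forms are covered.

**On (U2).** The statement in [9] omits the proviso about the line. However, its proof [9, Lemma 17] assumes $\Sigma_A\cap i\mathbb R=\emptyset$, which implies the proviso by facts (b)–(d) below.

The proviso cannot be dropped. Take the planar equation $\dot r=r(1-r^2)$, $\dot\theta=2\pi$, with no delayed term, and its cycle $r=1$. Here $B=0$, so $p$ solves (2) for $\mu=0$ and every $c$. Hence $\mathbb R\subset\mathcal A_c$, although the multipliers are $1$ and $e^{-2}$ for every $N$.

Part (a) of the next theorem shows that the proviso loses no case in which the original assertion is true.

**Theorem 2.**

*(a) If neither (U1) nor (U2) holds, then no $M_N$ is unstable. Hence $M_N$ is unstable for some $N$ if and only if it is unstable for all large $N$, if and only if (U1) or (U2) holds.*

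*(b) Assume (S1) and (S3), and that the multiplier $1$ is algebraically simple for one $N\ge1$. Then $M_N$ is stable for every $N\geq1$.*

### Previous work and what is new

Yanchuk and Perlikowski [12] introduced the two asymptotic spectra for periodic orbits. The corresponding theory for equilibria is in [8]. The only proof of Theorem 1 that I know is the one in [9]. It has four main steps:

1. Construct a characteristic matrix by multiple shooting, and import a multiplicity theorem from [10].
2. Confine the critical Floquet exponents to a strip of width $O(1/N)$.
3. Locate the exponents along $\mathcal A_c$ by implicit function and contraction arguments.
4. Determine their signs where $\mathcal A_c$ touches the imaginary axis, by a compactness argument and a multiplicative error estimate.

The last step is delicate because the leading nontrivial exponents are within $O(N^{-3})$ of the axis. The recent characteristic operators of Lentjes and de Wolff [7] offer a general alternative to the matrices in step 1. For equilibria, Yanchuk, Wolfrum, Pereira and Turaev [13] proved that stability for all large delays is equivalent to stability for all delays. Theorem 2(b) is a periodic counterpart.

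The proof in Section 2 uses none of the four steps. The reciprocals of the multipliers are the points $w$ at which an explicit operator $F(w,w^N)$ is not invertible, where $F$ does not depend on $N$. The stability hypotheses make $F$ invertible on the whole open bidisc. The exponents near the axis therefore never have to be located. Apart from the maximum principle, the proof uses only the Neumann series and the Riesz theory of compact operators. To my knowledge, this proof and Theorem 2 are new.

Several ingredients have earlier sources.

- The integral equation in the reciprocal multiplier follows [10, 11].
- The rescaling used for (U2) is that of [9, Lemma 17].
- Lemma 3(i) is an operator form of Hurwitz's theorem, an elementary relative of the Rouché theorem of [3].
- Lemma 3(ii) is an operator form of the bidisc test for two-dimensional filters [4, 6].
- The maximum principle is a known route to delay-independent stability for constant coefficients [1, 2].

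No result of these papers is assumed.

## 2. Proof of Theorem 1

An operator is called *singular* if it is not invertible. "Holomorphic on a set" means holomorphic on a neighbourhood of that set.

### The operator

For $w,z\in\mathbb C$ define $F(w,z)$ on $C([0,1];\mathbb C^n)$ by
$$(F(w,z)x)(t)=x(t)-w\,x(1)-\int_0^t\big[A(s)x(s)+zB(s)x(s-\tau)\big]\,ds,$$
where $x(r)$ means $w\,x(r+1)$ when $r<0$.

The function $F$ is a polynomial in $(w,z)$, affine in $z$. By the Arzelà–Ascoli theorem, $I-F(w,z)$ is compact. So $F(w,z)$ is singular exactly when its kernel is nonzero.

If $F(w,z)x=0$, then $x(0)=wx(1)$. For $w\ne0$, the rule $x(t-1)=wx(t)$ therefore extends $x$ continuously to $\mathbb R$. Since $A$ and $B$ are periodic, this identifies the kernel with the space of solutions on $\mathbb R$ of
$$\dot x(t)=A(t)x(t)+zB(t)x(t-\tau),\qquad x(t-1)=w\,x(t). \tag{3}$$

We record four facts.

**(a)** *For $w\neq0$, the number $1/w$ is a multiplier of $M_N$ if and only if $F(w,w^N)$ is singular.*

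Indeed, the eigenvectors for $1/w$ are the initial segments of the nonzero solutions of (1) with $x(t-1)=wx(t)$. This relation gives $x(t-N-\tau)=w^Nx(t-\tau)$, which turns (1) into (3) with $z=w^N$.

**(b)** *Problem (2) has a nonzero solution if and only if $F(e^{-\mu},ce^{\mu\tau})$ is singular.*

To see this, put $x(t)=e^{\mu t}y(t)$ in (3).

**(c)** *The operator $F(w,0)$ is singular for only finitely many $w$, and $F(0,0)$ is invertible.*

Let $\dot\Phi=A\Phi$ with $\Phi(0)=I$. The kernel of $F(w,0)$ consists of the functions $\Phi(\cdot)v$ with $v=w\Phi(1)v$. So the singular $w$ are the zeros of $\chi(w)=\det(I-w\Phi(1))$.

**(d)** *If $F(w,z_1)$ is invertible for some $z_1$, then the $z$ for which $F(w,z)$ is singular form a discrete set.*

We have $F(w,z_1)^{-1}F(w,z)=I-(z-z_1)K$ with $K$ compact, and the nonzero spectrum of a compact operator is discrete.

### The lemma

**Lemma 3.** *Let all functions below take values in the bounded operators on a complex Banach space.*

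*(i) Let $G_j$ and $G$ be holomorphic on a closed disc $D$, with $G_j\to G$ uniformly on $D$. Suppose that $G$ is invertible on $\partial D$, and that infinitely many $G_j$ are invertible on all of $D$. Then $G$ is invertible on all of $D$.*

*(ii) Let $H(w,z)$ be holomorphic on $\{|w|\le1,\ |z|<1\}$. If $H$ is invertible at the points of this set where $z=0$ or $|w|=1$, then it is invertible on the whole set.*

*Proof.* (i) Let $m=\max_{\partial D}\|G^{-1}\|$. Choose $j$ such that $G_j$ is invertible on $D$ and $\|G_j-G\|<1/(2m)$ on $D$. The Neumann series gives $\|G_j^{-1}\|\le2m$ on $\partial D$. Since $G_j^{-1}$ is holomorphic, the maximum principle gives the same bound on $D$. Hence $\|I-G_j^{-1}G\|<1$ on $D$, and $G$ is invertible there.

(ii) Consider the set of $z$ in the open unit disc for which $H(w,z)$ is invertible for all $|w|\le1$. It contains $0$. It is open, because invertibility is an open condition and $\{|w|\le1\}$ is compact. It is relatively closed by (i). So it is the whole open disc. ∎

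### Stability

By (b) and (c), condition (S1) says that $F(w,0)$ is invertible for $|w|\le1$. By (b), condition (S3) says that $F(w,z)$ is invertible for $|w|=1$ and $0<|z|\le1$, except at $(1,1)$. Lemma 3(ii) now gives
$$F(w,z)\ \text{ is invertible for }\ |w|\le1,\ |z|<1. \tag{4}$$

Let $N\ge1$, and let $1/w$ be a multiplier of $M_N$ with $|w|\le1$. By (a), $F(w,w^N)$ is singular. Then (4) forces $|w|=1$, and (S3) forces $w=1$. Thus every multiplier other than $1$ has modulus less than $1$. Together with (S2), this proves stability for all large $N$.

### Instability under (U1)

By (b), $F(w_0,0)$ is singular for some $w_0$ with $0<|w_0|<1$. By (c), there is a closed disc $D\subset\{0<|w|<1\}$ centred at $w_0$ such that $F(w,0)$ is invertible on $\partial D$. As $N\to\infty$,
$$F(w,w^N)\to F(w,0)\quad\text{uniformly on }D.$$
The limit is singular at $w_0$. So, by Lemma 3(i), for every large $N$ there is a $w\in D$ at which $F(w,w^N)$ is singular. By (a), $1/w$ is a multiplier of modulus greater than $1$.

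### Instability under (U2)

Put $w_0=e^{-i\omega}$. By (b), $F(w_0,e^{\zeta_0})$ is singular for some $\zeta_0$ with $\operatorname{Re}\zeta_0=-\gamma<0$. By the proviso, $F(w_0,z_1)$ is invertible for some $z_1$. By (d), there is a closed disc $D\subset\{\operatorname{Re}\zeta<0\}$ centred at $\zeta_0$ such that $F(w_0,e^\zeta)$ is invertible on $\partial D$.

Choose $N$-th roots of unity $\rho_N$ with $\rho_N\to w_0$. Then
$$F(\rho_Ne^{\zeta/N},e^\zeta)\to F(w_0,e^\zeta)\quad\text{uniformly on }D.$$
By Lemma 3(i), for every large $N$ the left side is singular at some $\zeta\in D$. The number $w=\rho_Ne^{\zeta/N}$ satisfies $w^N=e^\zeta$ and $0<|w|<1$. By (a), $1/w$ is a multiplier of modulus greater than $1$.

This proves Theorem 1. ∎

## 3. The determinant form of (S2)

We now check that the condition $\partial_2h(0,1)\neq0$ of [9] implies (S2).

Let $P^0$ and $P^1$ be the spaces of continuous and of continuously differentiable $1$-periodic functions $\mathbb R\to\mathbb C^n$. Put
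$$(Ty)(t)=B(t)y(t-\tau),\qquad L_zy=\dot y-Ay-zTy,\qquad L=L_1:P^1\to P^0.$$
Then $Lp=0$.

**Lemma 4.** *The multiplier $1$ of $M_N$ is algebraically simple if and only if*
$$\ker L=\mathbb Cp\qquad\text{and}\qquad p+(N+\tau)Tp\notin\operatorname{ran}L.$$

*Proof.* The eigenspace for $1$ corresponds to the $1$-periodic solutions of (1), that is, to $\ker L$. Suppose $\ker L=\mathbb Cp$. Then simplicity fails exactly when the initial segment of $p$ lies in the range of $M_N-I$. This means that (1) has a solution with $x(t+1)-x(t)=p(t)$, or equivalently a solution $x(t)=tp(t)+q(t)$ with $q\in P^1$. Substituting this into (1) gives $Lq=-p-(N+\tau)Tp$. ∎

We recall the definition of $h(0,z)$ from [9]. Put $t_j=j/k$, where the integer $k$ exceeds $\|A\|_\infty$ and $e\|B\|_\infty$. Given $v=(v_0,\dots,v_{k-1})\in\mathbb C^{nk}$ and $g\in P^0$, seek a $1$-periodic, piecewise continuous $y$ with
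$$L_zy=g\ \text{ on }[t_j,t_{j+1}),\qquad y(t_j)=v_j\qquad(0\le j<k). \tag{5}$$
The equation is understood in integrated form on each interval, and $y$ may jump at the $t_j$.

Variation of constants turns (5) into a fixed-point equation with Lipschitz constant at most $|z|e\|B\|_\infty/k$ in the supremum norm. This is less than $1$ for $z$ near $1$. So (5) has a unique solution. It is holomorphic in $z$ and satisfies $\|y\|\le C(|v|+\|g\|)$, uniformly for $z$ near $1$.

For $g=0$, let $\Delta(z)v$ be the vector of the jumps of $y$ at $t_0,\dots,t_{k-1}$. By definition, $h(0,z)=\det\Delta(z)$.

**Lemma 5.** *If $\partial_2h(0,1)\ne0$, then $\ker L=\mathbb Cp$ and $Tp\notin\operatorname{ran}L$. Consequently (S2) holds.*

*Proof.* By uniqueness in (5), the map $y\mapsto(y(t_j))_j$ embeds $\ker L$ into $\ker\Delta(1)$. In particular $\det\Delta(1)=0$. This zero is simple by hypothesis, so $\ker\Delta(1)$ is one-dimensional. Hence $\ker L=\mathbb Cp$.

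Suppose that $Lq=Tp$ for some $q\in P^1$. The function $y_z=p+(z-1)q$ has no jumps and satisfies
$$L_zy_z=-(z-1)^2Tq.$$
Put $v(z)=(y_z(t_j))_j$. By the bound above, $y_z$ differs by $O(|z-1|^2)$ from the solution of (5) with $v=v(z)$ and $g=0$. Therefore $\Delta(z)v(z)=O(|z-1|^2)$. Multiplying by the adjugate of $\Delta(z)$ gives $h(0,z)v(z)=O(|z-1|^2)$. Since $v(1)\neq0$, this contradicts the hypothesis.

Thus $Tp\notin\operatorname{ran}L$. It follows that $p+(N+\tau)Tp$ lies in $\operatorname{ran}L$ for at most one $N$, and Lemma 4 gives (S2). ∎

## 4. Proof of Theorem 2

This section is not used in the proof of Theorem 1.

### Part (a)

We repeat the stability argument, after cancelling the possible poles of $F(w,0)^{-1}$ on the unit circle.

Write $\chi(w)=\prod_{j=1}^n(1-\lambda_jw)$. Since (U1) fails, $|\lambda_j|\le1$ for all $j$. Since (U2) fails,
$$F(w,z)\ \text{ is invertible whenever }\ |w|=1,\ \chi(w)\ne0,\ |z|<1. \tag{6}$$
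Indeed, for such $w=e^{-i\omega}$ the operator $F(w,0)$ is invertible. By (b) and (d), $\mathcal A_c$ meets the line $\mathbb R+i\omega$ in at most countably many points. A singular $F(w,z)$ with $0<|z|<1$ would therefore give (U2).

Let $V=F(0,0)^{-1}$. The equation $F(w,0)x=g$ is equivalent to $x=Vg+w\Phi(\cdot)x(1)$. Hence
$$F(w,0)^{-1}g=Vg+w\,\Phi(\cdot)\,(I-w\Phi(1))^{-1}(Vg)(1).$$
By Cramer's rule, $\chi(w)F(w,0)^{-1}$ is a polynomial in $w$.

For $\varepsilon>0$ put
$$b_\varepsilon(w)=\prod_{j=1}^n\Big(\frac{1-\lambda_jw}{1+\varepsilon-\lambda_jw}\Big)^2.$$
This function is holomorphic on $|w|\le1$. It satisfies $|b_\varepsilon|\le1$ there, because $\operatorname{Re}(1-\lambda_jw)\ge0$. Write $F(w,z)=F(w,0)-zE(w)$, and set
$$H(w,z)=F(w,0)^{-1}F\big(w,b_\varepsilon(w)z\big)=I-z\,b_\varepsilon(w)F(w,0)^{-1}E(w).$$
Since $b_\varepsilon$ contains the factor $\chi^2$, the function $H$ extends holomorphically to $|w|\le1$. It equals $I$ where $\chi(w)=0$, and also where $z=0$. Together with (6), this shows that $H$ satisfies the hypotheses of Lemma 3(ii).

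It follows that $F(w,z)$ is invertible whenever $|w|<1$ and $|z|<|b_\varepsilon(w)|$. For fixed $|w|<1$ we have $b_\varepsilon(w)\to1$ as $\varepsilon\to0$. So $F$ is invertible on the open bidisc. By fact (a), no $M_N$ is unstable. The stated equivalences now follow from Theorem 1. ∎

### Part (b)

Section 2 showed, for every $N\ge1$, that all multipliers other than $1$ have modulus less than $1$. It remains to prove that $1$ is always algebraically simple.

By Lemma 4, $\ker L=\mathbb Cp$. Suppose that simplicity fails for some $N\ge1$. Then
$$p+(N+\tau)Tp\in\operatorname{ran}L. \tag{7}$$
By hypothesis, (7) is false for another value of $N$. Hence $Tp\notin\operatorname{ran}L$.

The operator $L$ is a compact perturbation of the isomorphism $y\mapsto\dot y+y$ from $P^1$ to $P^0$, so it is Fredholm of index $0$. Let $Y$ be a closed complement of $\mathbb Cp$ in $P^1$. Then $(u,\xi)\mapsto Lu-\xi Tp$ is an isomorphism from $Y\times\mathbb C$ onto $P^0$.

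By the implicit function theorem, for small $\mu$ the equation
$$\dot y=(A-\mu)y+ze^{-\mu\tau}Ty$$
has a differentiable family of solutions $y(\mu)\in p+Y$, $z(\mu)\in\mathbb C$, equal to $(p,1)$ at $\mu=0$. Differentiating with respect to $\mu$ at $0$ gives
$$p+(\tau-z'(0))Tp\in\operatorname{ran}L.$$
Comparing with (7), we obtain $z'(0)=-N$. Hence $|z(\mu)|<1$ for small $\mu>0$. But $y(\mu)\neq0$, so $F(e^{-\mu},z(\mu))$ is singular by fact (b). This contradicts (4). ∎
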